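\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\be}{\bm{e}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bcpf}{\begin{proof}[Proof of Claim]}
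\newcommand{\ecpf}{\end{proof}}

\title{Sharp stability for the Erd\H{o}s--Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\bk=(k_1,\dots,k_s)$, let $F(G;\bk)$ count the $s$-edge-colourings of a graph $G$ in which no colour $c$ spans a clique of order $k_c$. The maximum of $F(G;\bk)$ over $n$-vertex graphs is $2^{(Q(\bk)+o(1))\binom n2}$, where $Q(\bk)$ is the value of a finite optimisation problem. Pikhurko and Staden proved a stability theorem for those $\bk$ which have the so-called extension property.

We prove a stability theorem for \emph{every} $\bk$, with error terms of optimal order. If $\eps\ge 1/n$ and $F(G;\bk)\ge 2^{(Q(\bk)-\eps)\binom n2}$, then almost every valid colouring of $G$ follows an optimal solution of bounded size once $O(\sqrt\eps\,n)$ vertices are deleted. We characterise the $\bk$ for which the conclusion of Pikhurko and Staden holds in its original form, and those for which every such $G$ is within $O(\eps n^2)$ edges of a complete multipartite graph. In the classical case $k_1=\dots=k_s=k$, we show that both statements hold for all but finitely many pairs $(k,s)$.
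\end{abstract}

\section{Introduction}

Fix integers $s\ge2$ and $k_1\ge\dots\ge k_s\ge3$, and put $\bk:=(k_1,\dots,k_s)$ and $[s]:=\{1,\dots,s\}$. A colouring $\chi:E(G)\to[s]$ of a graph $G$ is \emph{valid} if $\chi^{-1}(c)$ is $K_{k_c}$-free for each $c\in[s]$. Let $F(G;\bk)$ be the number of valid colourings of $G$. The \emph{Erd\H{o}s--Rothschild problem}~\cite{ER} asks for the maximum $F(n;\bk)$ of this number over graphs of order $n$. We write $(k;s)$ for the constant sequence $(k,\dots,k)$ of length $s$.

Yuster~\cite{yuster} showed that the balanced complete bipartite graph attains $F(n;(3,3))$ for $n\ge6$. Alon, Balogh, Keevash and Sudakov~\cite{abks} proved that, for large $n$, the Tur\'an graph $T_{k-1}(n)$ is extremal for $(k;2)$ and $(k;3)$, but not for more colours. Exact results were later obtained for $(3;4)$ and $(4;4)$ by Pikhurko and Yilma~\cite{PY}, for $(3;6)$ by Botler et al.~\cite{botler}, who also treated $(3;5)$ asymptotically, and for $(3;7)$ and some pairs $(k+1,k)$ by Pikhurko and Staden~\cite{PS2}. This paper is about the graphs that come close to the maximum.

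\subsection{An optimisation problem}

A \emph{list} is a set $S\subseteq[s]$. It is \emph{rich} if $|S|\ge2$. Let $w(S):=\log\max\{1,|S|\}$, where $\log$ has base~$2$. A \emph{colour pattern} on $[r]$ assigns a list $\phi(ij)$ to each pair $ij\in\binom{[r]}2$ so that the graph $\phi^{-1}(c):=\{ij:c\in\phi(ij)\}$ is $K_{k_c}$-free for every $c$. We put $\phi(ii):=\emptyset$.

\medskip\noindent\textbf{Problem $Q_0$:} \emph{Maximise
\[
q(\phi,\ba):=\sum_{i,j\in[r]}\alpha_i\alpha_j\,w(\phi(ij))
\]
over all $r\in\mathbb N$, colour patterns $\phi$ on $[r]$ and probability vectors $\ba\in\mathbb R^r$.}
\medskip

Denote the optimal value by $Q=Q(\bk)$. An optimal solution $(r,\phi,\ba)$ is \emph{reduced} if all $\alpha_i$ are positive and no list has size one. It is \emph{basic} if, in addition, $\phi(ij)$ is rich whenever $i\ne j$. A basic optimal solution has $r<R$, where $R=R(\bk)$ is the Ramsey number of $\bk$.

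\begin{theorem}[Pikhurko, Staden and Yilma~\cite{psy}]\label{psy}
For every $\bk$, Problem $Q_0$ has a basic optimal solution, and $\log F(n;\bk)=Q\binom n2+o(n^2)$. For every $n$, some complete multipartite graph attains $F(n;\bk)$.
\end{theorem}

Call a graph $G$ of order $n$ \emph{$\eps$-extremal} if $\log F(G;\bk)\ge(Q-\eps)\binom n2$. A bipartite graph with parts $Y,Y'$ is \emph{$(\delta,d)$-regular} if its density is within $\delta$ of $d$, and changes by less than $\delta$ on passing to subsets of $Y$ and $Y'$ of relative size at least $\delta$.

Following~\cite{PS}, we say that $\bk$ has the \emph{extension property} if the following holds. Whenever the pattern of a basic optimal solution $(r,\phi,\ba)$ is extended to a new vertex $z$ with $\sum_i\alpha_iw(\phi(iz))=Q$, there is $j\in[r]$ such that $|\phi(jz)|\le1$ and $\phi(iz)=\phi(ij)$ for all $i\in[r]\setminus\{j\}$. If we always have $\phi(jz)=\emptyset$, then $\bk$ has the \emph{strong extension property}. It is convenient to name the conclusion of the main theorem of~\cite{PS}.

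\begin{definition}[Basic stability]\label{defstable}
The sequence $\bk$ is \emph{basically stable} if for every $\delta>0$ there are $\eps>0$ and $n_0$ with the following property. If $G$ is an $\eps$-extremal graph of order $n\ge n_0$, then for at least $(1-2^{-\eps n^2})F(G;\bk)$ valid colourings $\chi$ there are a basic optimal solution $(r,\phi,\ba)$ and a partition $V(G)=Y_1\cup\dots\cup Y_r$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item $\big||Y_i|-\alpha_in\big|<1$ for all $i$.
\item $\chi^{-1}(c)[Y_i,Y_j]$ is $(\delta,1/|\phi(ij)|)$-regular whenever $c\in\phi(ij)$.
\item If $\sum_ie(G[Y_i])>\delta n^2$, then $\bk$ does not have the strong extension property, all but at most $\delta n^2$ of the edges inside the parts have colour $1$, and $\sum_i\ell_i\le k_1-1$ whenever no $G[Y_i]$ can be made $K_{\ell_i}$-free by deleting fewer than $\delta|Y_i|^2$ edges.
\end{enumerate}
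\end{definition}

\begin{theorem}[Pikhurko and Staden~\cite{PS}]\label{old}
If $\bk$ has the extension property, then $\bk$ is basically stable.
\end{theorem}

The extension property is normally checked by first finding all basic optimal solutions, and it is known to fail for $(3;5)$, see~\cite{PS}. Versions of it are also assumed in the general exact result of~\cite{PS2}, and in that of Gupta, Pehova, Powierski and Staden~\cite{gpps} for other forbidden colourings. Moreover, the proof of Theorem~\ref{old} uses compactness and gives no rate for $\delta$ in terms of $\eps$.

\subsection{New results}

Our main theorem makes no assumption on $\bk$ and gives the optimal rate. We write $e_c(A,A')$ for the number of edges of colour $c$ between disjoint sets $A$ and $A'$. Parts of partitions may be empty.

\begin{theorem}[Stability]\label{main}
For every $\bk$ there is a constant $C$ such that the following holds for all $n\in\mathbb N$ and $\eps\ge1/n$. Let $G$ be an $\eps$-extremal graph of order $n$. Then, for at least $(1-2^{-\eps n^2})F(G;\bk)$ valid colourings $\chi$, there are a reduced optimal solution $(r,\phi,\ba)$ with $r\le C$ and a partition $V(G)=X_0\cup X_1\cup\dots\cup X_r$ such that, for all $i,j\in[r]$:
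\begin{enumerate}
\item $|X_0|+\sum_{l\in[r]}\big||X_l|-\alpha_ln\big|\le C\sqrt\eps\,n$.
\item If $\phi(ij)\ne\emptyset$, then at most $C\eps n^2$ pairs in $X_i\times X_j$ are non-edges, every edge between $X_i$ and $X_j$ has its colour in $\phi(ij)$, and
\[
\left|e_c(A,A')-\frac{|A||A'|}{|\phi(ij)|}\right|\le C\sqrt\eps\,n\sqrt{|A||A'|}\qquad\text{for all }c\in\phi(ij),\ A\subseteq X_i,\ A'\subseteq X_j.
\]
\item If $\phi(ij)=\emptyset$, in particular if $i=j$, then all edges $xy$ with $x\in X_i$ and $y\in X_j$ have the same colour.
\item The colouring of $G-X_0$ remains valid if all pairs $(X_l,X_{l'})$ with $\phi(ll')\ne\emptyset$ are made complete and recoloured arbitrarily from $\phi(ll')$.
\end{enumerate}
\end{theorem}

For every $\bk$, the order $\sqrt\eps\,n$ in (i) and the range $\eps=\Omega(1/n)$ are best possible. There is also a converse: if one colouring has this structure, then $G-X_0$ has the maximum number of valid colourings for its order, up to a factor $2^{O(\eps n^2)}$. See Section~\ref{sharp}.

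The next lemma shows that the weights and list sizes in Theorem~\ref{main} always come from a basic optimal solution.

\begin{lemma}\label{char}
Let $(r,\phi,\ba)$ be a reduced optimal solution. Then `$\phi(ij)=\emptyset$' is an equivalence relation on $[r]$, and $|\phi(ij)|$ depends only on the classes of $i$ and $j$. Any choice of one vertex from each class, carrying the total weight of its class, gives a basic optimal solution.
\end{lemma}

So the only freedom is that two equivalent vertices might see different lists of the same sizes. We show that this is the only obstruction to basic stability.

\begin{definition}[Rigidity]
The sequence $\bk$ is \emph{rigid} if there are no two distinct basic optimal solutions $(r,\phi,\ba)$ and $(r,\phi',\ba)$ such that $|\phi(ij)|=|\phi'(ij)|$ for all $i,j$, and $\phi(ij)=\phi'(ij)$ for all $i,j\ne1$.
\end{definition}

\begin{theorem}\label{rigid}
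A sequence $\bk$ is basically stable if and only if it is rigid, and every $\bk$ with the extension property is rigid.

If $\bk$ is rigid, then the solution in Theorem~\ref{main} can be taken to be basic, with the following additional property. If $G[X_i]$ has an edge for some $i\in[r]$, then $k_1>k_2$, all edges inside $X_1,\dots,X_r$ have colour $1$, and the clique numbers satisfy $\sum_{i\in[r]}\omega(G[X_i])\le k_1-1$.
\end{theorem}

Under the strong extension property, almost extremal graphs are $o(n^2)$-close to complete multipartite graphs~\cite[Corollary~1.5]{PS}. We find exactly when this conclusion holds. The distance is then linear in $\eps$, as in F\"uredi's stability theorem for the Tur\'an problem~\cite{furedi}, and this order is best possible.

\begin{theorem}\label{linear}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No optimal solution with all weights positive has a list of size one.
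\item For every $\delta>0$ there is $\eps>0$ such that every $\eps$-extremal graph of large order $n$ can be made complete multipartite by changing at most $\delta n^2$ adjacencies.
\item There is $C$ such that, for all $n$ and $\eps\ge1/n$, every $\eps$-extremal graph of order $n$ can be made complete multipartite by changing at most $C\eps n^2$ adjacencies.
\end{enumerate}
These statements hold if $\bk$ has the strong extension property, and also if $\bk$ is rigid and $k_1=k_2$.
\end{theorem}

\subsection{Applications}

Rigidity can often be proved without solving Problem $Q_0$.

\begin{theorem}\label{classes}
Every $\bk$ with $s\le3$ is rigid. For each $D\ge1$, all but finitely many of the sequences $\bk$ (of all lengths) with $k_1\le Dk_s$ are rigid.
\end{theorem}

Taking $D=1$, we obtain the following for the classical problem.

\begin{corollary}
For all but finitely many pairs $(k,s)$, the sequence $(k;s)$ is basically stable, and every $\eps$-extremal graph of order $n\ge1/\eps$ is within $O_{k,s}(\eps n^2)$ edges of a complete multipartite graph.
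\end{corollary}

We do not know whether every $\bk$ is rigid.

\subsection{A sketch of the proof of Theorem~\ref{main}}

It suffices to show that every family of at least $2^{Qn^2/2-t}$ valid colourings, where $t\ge n$, has \emph{one} member with the required structure. We may lose a factor $2^{O(t)}$ in the size of the family at each step, but no more.

\emph{From $G$ to a multipartite graph.} We weight each edge by a conditional entropy of its colour. Erd\H{o}s's degree majorisation~\cite{Edeg}, used as in~\cite{furedi}, then gives fewer than $R$ parts whose internal edges carry entropy $O(t)$.

\emph{From a multipartite graph to lists.} The parts may have very different sizes $n_i$, and regularity errors between large parts would swamp the small ones. We therefore write $(n_in_j)_{i<j}$ as a non-negative combination of finitely many fixed vectors, and treat each of them separately. For a fixed vector, vertices that behave irregularly lose a definite amount of entropy, and the other vertices obey optimal lists.

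\emph{From lists to an optimal solution.} The family is now a $2^{-O(t)}$ fraction of a product space, so it has a quasirandom member. Its lists give an almost optimal pattern, and an error bound for quadratic forms supplies an optimal weighting nearby.

\subsection{Organisation}

Section~\ref{optsols} concerns optimal solutions and Section~\ref{multi} concerns multipartite graphs. Theorems~\ref{main}, \ref{rigid} and~\ref{linear} are proved in Section~\ref{graphs}, and Theorem~\ref{classes} in Section~\ref{apps}. Until Section~\ref{apps}, implicit constants may depend on $\bk$. We use $H$ for binary Shannon entropy.

\section{Optimal solutions of Problem $Q_0$}\label{optsols}

Given a colour pattern $\phi$ on $[r]$, let $B$ be the matrix with entries $B_{ij}:=Q-w(\phi(ij))$. By the definition of $Q$, we have $\bx^\top B\bx\ge0$ for all $\bx\ge\bm0$. Call $\bx\ge\bm0$ a \emph{null vector} if equality holds. Applying the inequality to $\bx\pm\lambda\be_i$ gives
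\begin{equation}\label{gradient}
-\sqrt{Q\,\bx^\top B\bx}\le(B\bx)_i,\qquad\text{and}\qquad(B\bx)_i\le\frac{\bx^\top B\bx}{2\lambda}+\frac{Q\lambda}2\quad\text{for }0<\lambda\le x_i.
\end{equation}
In particular, a null vector $\bx$ satisfies $B\bx\ge\bm0$, with equality on its support. If $\phi$ has no list of size one, then any null vector $\bx\ne\bm0$, normalised and restricted to its support, gives a reduced optimal solution.

\begin{proof}[Proof of Lemma~\ref{char}]
We have $B\ba=\bm0$. For any $\bz\in\mathbb R^r$ and small $\lambda>0$, the vector $\ba+\lambda\bz$ is non-negative, so $\lambda^2\bz^\top B\bz\ge0$. Thus $B$ is positive semidefinite. Since $(\be_i-\be_j)^\top B(\be_i-\be_j)=2w(\phi(ij))$, the list $\phi(ij)$ is empty if and only if rows $i$ and $j$ of $B$ are equal. All the assertions follow.
\end{proof}

The next lemma is a version of a known error bound for non-negative quadratic functions on polyhedra (see Luo and Pang~\cite{LP}). We prove it in the form that we need.

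\begin{lemma}\label{error}
For every colour pattern $\phi$ there is $C_\phi$ such that the following holds. If $\bx\ge\bm0$, $\nu>0$ and $\bx^\top B\bx\le\nu^2$, then there is a null vector $\by\le\bx$ with $\|\bx-\by\|_1\le C_\phi\nu$, all of whose positive entries are at least $\nu$.
\end{lemma}

\begin{proof}
For each $P\subseteq[r]$ that contains the support of a null vector of $\ell^1$-norm one, fix such a vector $\bz_P$. Choose $b\in(0,1]$ that is at most every positive entry of every $\bz_P$, and at most every positive value of $\bz_P^\top B\bz_{P'}$. By compactness, we may also assume that $\bz^\top B\bz\ge b\|\bz\|_1^2$ for every $\bz\ge\bm0$ whose support is not one of these sets $P$.

Start from $\bx$. While $\bz_P$ is defined for the current support $P$, subtract the largest multiple of $\bz_P$ that leaves a non-negative vector. The support shrinks at each step. We obtain $\bx=\bx'+\sum_l\lambda_l\bz_l$, with at most $r$ terms in the sum. Since $B\bz_l\ge\bm0$,
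\[
\nu^2\ge b\|\bx'\|_1^2+\sum_{l,l'}\lambda_l\lambda_{l'}\,\bz_l^\top B\bz_{l'},
\]
and every term here is non-negative. Hence $\bz_l^\top B\bz_{l'}=0$ whenever $\lambda_l,\lambda_{l'}>\nu/b$. So $\by:=\sum_{\lambda_l>\nu/b}\lambda_l\bz_l$ has the required properties, with $C_\phi:=(r+1)/b$.
\end{proof}

\subsection{Free colours and rigidity}

Let $i,j\in[r]$, possibly equal. A colour $c$ is \emph{blocked} at $ij$ if the common neighbourhood of $i$ and $j$ in the graph $\phi^{-1}(c)$ contains a clique of order $k_c-2$. Otherwise $c$ is \emph{free} at $ij$. Part (ii) of the next lemma is essentially contained in~\cite[Lemma~2.5]{PS}.

\begin{lemma}\label{free}
Let $(r,\phi,\ba)$ be a reduced optimal solution.
\begin{enumerate}
\item If $\phi(ij)\ne\emptyset$, then $\phi(ij)$ is the set of colours free at $ij$. Otherwise at most one colour is free at $ij$.
\item Suppose that the solution is basic and $c$ is free at $ii$. Then $c=1$, $k_1>k_2$, the graph $\phi^{-1}(1)$ is complete, and $\bk$ does not have the strong extension property.
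\end{enumerate}
\end{lemma}

\begin{proof}
Every colour of $\phi(ij)$ is free at $ij$. Replacing $\phi(ij)$ by the set of all free colours gives a colour pattern, where for $i=j$ we first split $i$ into two copies of half the weight. This cannot increase $q$, which proves (i).

For (ii), every non-edge of $\phi^{-1}(c)$ has $c$ blocked, by (i). Hence $i$ is adjacent to all other vertices in this graph. Any other non-edge would give a clique of order $k_c-1$, and thus one of order $k_c-2$ in the neighbourhood of $i$. So $\phi^{-1}(c)$ is complete and $r\le k_c-2$. Now every colour $c'$ with $k_{c'}\ge k_c$ is free at $ii$, so $c=1$ and $k_1>k_2$ by (i). A copy of $i$ joined to $i$ by the list $\{1\}$ violates the strong extension property.
\end{proof}

\begin{lemma}\label{rigidlem}
\begin{enumerate}
\item If $\bk$ has the extension property, then $\bk$ is rigid.
\item If $\phi^{-1}(c)$ is complete multipartite for every basic optimal solution $(r,\phi,\ba)$ and every $c$, then $\bk$ is rigid.
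\item If $\bk$ is rigid, then in Lemma~\ref{char} the list $\phi(ij)$ depends only on the classes of $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\phi,\phi'$ witness that $\bk$ is not rigid. Add to $\phi$ a vertex $1'$ which has the lists of $1$ in $\phi'$ and the empty list to $1$. This extension violates the extension property, proving (i).

Sharing $\alpha_1$ equally between $1$ and $1'$ gives a reduced optimal solution. As the list sizes agree, $1$ and $1'$ have different neighbourhoods in at least two colours. Let $c$ be such a colour, and by symmetry let $j$ be joined in colour $c$ to $1$ but not to $1'$. Under the hypothesis of (ii), $j$ is joined in colour $c$ to every neighbour of $1'$. A clique blocking $c$ at $11'$ would then form a $K_{k_c}$ with $1$ and $j$. So two colours are free at $11'$, contrary to Lemma~\ref{free}(i).

For (iii), rigidity says that replacing one representative in Lemma~\ref{char} by an equivalent vertex does not change the pattern. So all choices of representatives give the same pattern.
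\end{proof}

\section{Colourings of multipartite graphs}\label{multi}

This section proves the following lemma. The implicit constants here may also depend on $r$.

\begin{lemma}\label{lists}
Let $G$ be an $r$-partite graph of order $n$ with non-empty parts $V_1,\dots,V_r$. Then $\log F(G;\bk)\le Qn^2/2+O(n)$.

Moreover, let $t\ge n$ and let $\cF$ be a family of at least $2^{Qn^2/2-t}$ valid colourings of $G$. Then there are $\cF'\subseteq\cF$, a set $E_0\subseteq E(G)$, a partition of $V(G)$ into $O(1)$ classes refining $V_1,\dots,V_r$, and lists $L(xy)$, such that:
\begin{enumerate}
\item $L(xy)$ depends only on the classes of $x$ and $y$, and is empty if $x,y$ lie in the same $V_i$;
\item $\sum_{xy\in\binom{V(G)}2}w(L(xy))\le Qn^2/2+O(t)$ and $\log|\cF'|\ge Qn^2/2-O(t)$;
\item $|E_0|=O(t)$, the members of $\cF'$ agree on $E_0$, and $\chi(e)\in L(e)$ for all $\chi\in\cF'$ and $e\in E(G)\setminus E_0$.
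\end{enumerate}
\end{lemma}

A complete multipartite graph with a valid colouring has fewer than $R$ parts. So Lemma~\ref{lists} and Theorem~\ref{psy} give
\begin{equation}\label{upper}
\log F(n;\bk)\le Qn^2/2+O(n).
\end{equation}

\subsection{Tools}

Put $n_i:=|V_i|$ and $d_c(A,A'):=e_c(A,A')/(|A||A'|)$. Call a pair $(U,U')$ \emph{$\gamma$-regular} if
\[
\big|e_c(A,A')-d_c(U,U')|A||A'|\big|\le\gamma|U||U'|\qquad\text{for all }c\in[s],\ A\subseteq U,\ A'\subseteq U'.
\]
When each $V_i$ is partitioned into \emph{clusters}, let $T=(U_1,\dots,U_r)$ be the random transversal in which $U_i$ is the cluster of a uniformly random vertex of $V_i$, independently for each $i$. We use the following two standard facts. Neither needs an assumption on the sizes of the sets.

\emph{Regularity lemma.} For every $\gamma>0$ there is $M$ such that, for every colouring, each $V_i$ can be partitioned into at most $M$ clusters so that all pairs in $T$ are $\gamma$-regular with probability at least $1-\gamma$. This is Szemer\'edi's argument~\cite{reg}: if the conclusion fails, then refining along witnesses of irregularity raises $\sum_{i<j}\sum_c\ex\,d_c(U_i,U_j)^2\le\binom r2$ by at least $\gamma^3$.

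\emph{Embedding lemma.} Let $\gamma\ll\eta$ and $p\le k_1$. Suppose that $U_1,\dots,U_p$ are pairwise $\gamma$-regular, with density at least $\eta$ in colour $c$. Then any sets $A_l\subseteq U_l$ with $|A_l|\ge\eta|U_l|$ span a transversal clique of colour $c$. Indeed, replacing the pairs by their densities one at a time shows that there are at least $\big(\eta^{p+\binom p2}-\binom p2\gamma\big)\prod_l|U_l|$ such cliques.

In this section $o(1)$ denotes a quantity bounded by a function of $\eta$, $r$ and $\bk$ that tends to $0$ with $\eta$. Let $\rho:=1/(2s^2)$.

\begin{proposition}\label{count}
Let $P$ be a set of $N$ pairs of vertices and let $S\subseteq[s]$. At most $2^{(w(S)+o(1))N}$ colourings of $P\cap E(G)$ use each colour outside $S$ at most $\eta N$ times. If $S$ is rich, $c\in S$ and $P'\subseteq P$, then at most $2^{(w(S)+o(1))N-\rho|P'|}$ of them use $c$ at most $|P'|/(2s)$ times on $P'$.
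\end{proposition}

\begin{proof}
There are $2^{o(1)N}$ ways to choose and colour the edges whose colours lie outside $S$. This gives the first bound. For the second, fix such a choice, and give these edges and the non-edges a fixed colour of $S\setminus\{c\}$. This is an injection into $S^P$, so the bound follows from Hoeffding's inequality.
\end{proof}

\subsection{The proof of Lemma~\ref{lists}}

For a non-negative vector $a=(a_{ij})$ indexed by $\binom{[r]}2$, the \emph{value} of a colour pattern $\phi$ on $[r]$ is $\sum_{i<j}a_{ij}w(\phi(ij))$. Let $\Lambda(a)$ be the maximum value. The vectors $a$ for which a given pattern attains $\Lambda(a)$ form a polyhedral cone. Let $\cA$ be a finite set containing generators of all these cones, normalised to have entry sum one. Then there are $\lambda_a\ge0$ with
\begin{equation}\label{decomp}
(n_in_j)_{i<j}=\sum_{a\in\cA}\lambda_aa\qquad\text{and}\qquad\sum_{a\in\cA}\lambda_a\Lambda(a)=\Lambda\big((n_in_j)_{i<j}\big)\le\frac{Qn^2}2.
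\end{equation}
Let $g>0$ be at most every positive entry of every $a\in\cA$, and at most every positive difference between $\Lambda(a)$ and the value of a pattern. Put $\theta:=1/(sr^2)$ and choose constants
\[
0<1/m_0\ll1/M\ll\gamma\ll\eta\ll\kappa\ll g,\theta,\rho,1/k_1,
\]
with $M$ as in the regularity lemma.

\medskip\noindent\underline{\textit{Fixing the local data.}}
Let $\cF$ be any non-empty family of valid colourings. For each member, record a partition from the regularity lemma and its set of regular pairs. For each pair of clusters, and each pair consisting of a vertex and a cluster, record also which colours have density at least $\eta$ and which have density at least $1/(2s)$. There are $2^{O(n)}$ possible records. We keep only the colourings with the most common one.

Fix $a\in\cA$. Let $I$ be the set of $i$ with $a_{ij}>0$ for some $j$, and let $m=m_a:=\min_{i\in I}n_i$. Suppose that $a_{ij}>0$. For a regular pair of clusters $U\subseteq V_i$ and $U'\subseteq V_j$, let $\phi(UU')$ be the set of colours of density at least $\eta$, if this set is rich. For $x\in V_i$ and any cluster $U'\subseteq V_j$, define $\phi(xU')$ in the same way. All other lists are empty. Call $(x,U')$ \emph{balanced} if each colour of $\phi(xU')$ has density at least $1/(2s)$ between $x$ and $U'$.

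By the embedding lemma, the lists on $T$ form a colour pattern. The same holds after $U_i$ is replaced by a vertex $x\in V_i$. Denote the values of these two patterns by $f(T)$ and $f(T,x)$; both are at most $\Lambda:=\Lambda(a)$. We make the following definitions for vertices in $\bigcup_{i\in I}V_i$.
\begin{itemize}
\item $T$ is \emph{good for $x\in V_i$} if $f(T)=f(T,x)=\Lambda$ and $(x,U_j)$ is balanced for all $j\ne i$.
\item $x$ is \emph{typical} if $T$ is good for $x$ with probability at least $1-\theta$.
\item $T$ \emph{blocks $c$ at $xy$}, where $x\in V_i$ and $y\in V_j$, if there are $k_c-2$ indices $l\notin\{i,j\}$ such that $c$ lies in all the corresponding lists $\phi(xU_l)$, $\phi(yU_l)$ and $\phi(U_lU_{l'})$.
\item For typical $x\in V_i$ and $y\in V_j$ with $a_{ij}>0$, the list $L_a(xy)$ consists of the colours $c$ with
\[
\pr(T\text{ is good for $x$ and $y$, and blocks $c$ at }xy)\le\theta.
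\]
\end{itemize}
All of this depends only on the record.

\begin{claim}\label{transversal}
If $x_i\in V_i$ is typical for each $i\in I$, then $\sum_{i<j}a_{ij}w(L_a(x_ix_j))\le\Lambda$.
\end{claim}

\bcpf
Since $(r+s\binom r2)\theta<1$, some $T$ is good for every $x_i$ and blocks no colour of $L_a(x_ix_j)$ at any $x_ix_j$. Let $a_{ij}>0$. Replace $U_i,U_j$ by $x_i,x_j$, with the list $L_a(x_ix_j)$ between them. This gives a colour pattern, whose value is
\[
f(T,x_i)+f(T,x_j)-f(T)+a_{ij}\big(w(L_a(x_ix_j))-w(\phi(x_iU_j))-w(\phi(x_jU_i))+w(\phi(U_iU_j))\big).
\]
The first three terms sum to $\Lambda$, so the bracket is at most zero. Summing over $ij$ gives
\[
\sum_{i<j}a_{ij}w(L_a(x_ix_j))\le f(T)+\sum_{i\in I}\big(f(T,x_i)-f(T)\big)=\Lambda.\qedhere
\]
\ecpf

For a colouring $\chi$, call an edge $xy$ \emph{bad} if $L_a(xy)$ is defined and does not contain $\chi(xy)$. As long as there are $j<i$ and a vertex $y\in V_j$ with more than $n_i/m^2$ bad edges to unmarked vertices of $V_i$, \emph{mark} those vertices and call $y$ a \emph{pivot}. There are at most $rm^2$ pivots. Call a vertex \emph{exceptional} if it is marked or not typical. At most $n_in_j/m^2$ bad edges join non-exceptional vertices of $V_i$ and $V_j$.

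Losing another factor $2^{O(n)}$, we pass to a subfamily $\cF_1$ on which the sets of pivots and of marked vertices are constant, for every $a\in\cA$.

\medskip\noindent\underline{\textit{Entropy estimates.}}
Let $\chi$ be a uniformly random member of $\cF_1$, and write $\chi_{ij}$ for its restriction to $G[V_i,V_j]$. Order the pairs $ij$ lexicographically, and let $\chi_{<ij}$ consist of the restrictions to all earlier pairs. Put
\[
h_{ij}:=\frac{H(\chi_{ij}\mid\chi_{<ij})}{n_in_j},\qquad\sigma_a:=\Lambda(a)-a\cdot h+\frac{m_0(1+\log s)}{m_a}.
\]
By the chain rule, $\sum_{i<j}n_in_jh_{ij}=\log|\cF_1|$.

\begin{claim}\label{slack}
For every $a\in\cA$ we have $\sigma_a>0$. If $a_{ij}>0$, then there are lists $L(xy)$ for $x\in V_i$ and $y\in V_j$ with the following properties. They depend only on a partition into $O(1)$ classes, and the average of $w(L(xy))$ is at most $h_{ij}+O(\sigma_a)$. Each member of $\cF_1$ violates them on at most $\sigma_an_in_j$ edges, and there are at most $2^{\sigma_an_in_j}$ possibilities for these edges and their colours.
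\end{claim}

\bcpf
If $m<m_0$ or $a\cdot h\le\Lambda-\eta$, then $\sigma_a\ge\eta$ and we can take $L\equiv[s]$. So assume that $m\ge m_0$ and $a\cdot h>\Lambda-\eta$. Below we only consider pairs $ij$ with $a_{ij}>0$.

Let $\bar w_{ij}:=\ex\,w(\phi(U_iU_j))$ and $\tau_i:=\sum_ja_{ij}\bar w_{ij}$. Proposition~\ref{count} gives $h_{ij}\le\bar w_{ij}+o(1)$, while $a\cdot\bar w=\ex f(T)\le\Lambda$. Hence
\begin{equation}\label{tight}
h_{ij}=\bar w_{ij}+o(1),\qquad\ex f(T)=\Lambda-o(1),\qquad\pr(f(T)\ne\Lambda)=o(1).
\end{equation}
For $x\in V_i$, let $h(x):=\sum_ja_{ij}H(\chi[x,V_j]\mid\chi_{<ij})/n_j$, where $\chi[x,V_j]$ is the colouring of the edges from $x$ to $V_j$. We show that
\begin{equation}\label{rows}
h(x)\le\tau_i+o(1)\ \text{ for all }x\in V_i,\qquad h(x)\le\tau_i-\kappa\ \text{ for exceptional }x\in V_i.
\end{equation}
First,
\begin{equation}\label{link}
\sum_ja_{ij}\ex\,w(\phi(xU_j))=\tau_i+\ex f(T,x)-\ex f(T)\le\tau_i+o(1)-g\,\pr(f(T,x)\ne\Lambda).
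\end{equation}
Applying Proposition~\ref{count} to the pairs from $x$ to each cluster, we get
\[
h(x)\le\tau_i+o(1)-g\,\pr(f(T,x)\ne\Lambda)-g\rho\,\pr(\text{some }(x,U_j)\text{ is not balanced}).
\]
Together with~\eqref{tight}, this proves the first part of~\eqref{rows}, and the second part when $x$ is not typical.

Now let $x\in V_i$ be marked. In each $\chi\in\cF_1$ there is a pivot $y\in V_j$ with $j<i$ such that $xy$ is bad. Let $c:=\chi(xy)$. With probability more than $\theta$, the transversal $T$ is good for $y$ and blocks $c$ at $xy$. As $\chi$ is valid, the embedding lemma shows that each such $T$ has a blocking cluster $U$ in which $x$ and $y$ have fewer than $\eta|U|$ common neighbours in colour $c$. Thus there are an index $l\notin\{i,j\}$ and a set $\mathcal U$ of clusters covering at least $\theta n_l/r$ vertices of $V_l$ such that, for every $U\in\mathcal U$:
\begin{itemize}
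\item $c$ lies in the rich list $\phi(xU)$, so in particular $a_{il}\ge g$;
\item $y$ has at least $|U|/(2s)$ neighbours of colour $c$ in $U$;
\item $x$ is joined in colour $c$ to fewer than $\eta|U|\le|U|/(2s)^2$ of these neighbours.
\end{itemize}
The random variable $\xi:=(y,c,l,\mathcal U)$ takes at most $rm^2\cdot sr2^M$ values, so $H(\xi)\le\eta m$. Hence conditioning on $\xi$ changes $h(x)$ by at most $\eta$. As $j<i$, the pair $jl$ precedes $il$. So $\xi$ and $\chi_{<il}$ determine the neighbours of $y$ of colour $c$ in $V_l$. In each $U\in\mathcal U$, apply the second part of Proposition~\ref{count}, with $P'$ the set of pairs from $x$ to these neighbours. In every other cluster apply the first part. By~\eqref{link},
\[
h(x)\le\tau_i+o(1)-\frac{g\rho\theta}{2rs}\le\tau_i-\kappa.
\]
This proves~\eqref{rows}.

Let $\beta_i$ be the proportion of exceptional vertices in $V_i$, and let $\beta:=\sum_{i\in I}\beta_i$. By subadditivity of entropy, \eqref{tight} and~\eqref{rows},
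\[
\tau_i-o(1)\le\sum_ja_{ij}h_{ij}\le\frac1{n_i}\sum_{x\in V_i}h(x)\le\tau_i+o(1)-\kappa\beta_i.
\]
So $\beta=o(1)$. Let $v_{ij}$ be the average of $w(L_a(xy))$ over non-exceptional $x\in V_i$ and $y\in V_j$. Averaging Claim~\ref{transversal} gives $a\cdot v\le\Lambda$.

Since $m\ge m_0$, there are at most $2^{n_in_j/m}$ ways to choose and colour at most $n_in_j/m^2$ pairs in $V_i\times V_j$. So the edges between non-exceptional vertices of $V_i$ and $V_j$ carry entropy at most $\big((1-\beta_i)(1-\beta_j)v_{ij}+1/m\big)n_in_j$. Bounding the other edges trivially gives
\begin{equation}\label{crude}
h_{ij}\le v_{ij}+\beta\log s+1/m,
\end{equation}
so $\sum_ja_{ij}v_{ij}\ge\tau_i-o(1)$. Bounding them by~\eqref{rows} instead gives
\begin{align*}
a\cdot h&\le\sum_{i<j}a_{ij}(1-\beta_i)(1-\beta_j)v_{ij}+\frac1m+\sum_i\beta_i(\tau_i-\kappa)\\
&\le a\cdot v-\sum_i\beta_i(\tau_i-o(1))+\beta^2\log s+\frac1m+\sum_i\beta_i(\tau_i-\kappa)
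\ \le\ \Lambda+\frac1m-\frac{\kappa\beta}2.
\end{align*}
Therefore $\sigma_a\ge1/m+\kappa\beta/2$. By~\eqref{crude}, each difference $v_{ij}-h_{ij}$ is at least $-O(\sigma_a)$. Since $a\cdot(v-h)\le\sigma_a$, each of them is also at most $O(\sigma_a)$.

Take $L:=L_a$ between non-exceptional vertices, and $L:=[s]$ on the other pairs. The list $L(xy)$ depends only on the bounded amount of data recorded for $x$ and for $y$, and on whether they are exceptional. The claim follows.
\ecpf

\noindent\underline{\textit{Combining the estimates.}}
Each $a\in\cA$ has $a_{ij}\ge g$ for some pair with $n_i=m_a$. So $\lambda_a\le m_an/g$ by~\eqref{decomp}, and therefore
\[
0\le\sum_{a\in\cA}\lambda_a\sigma_a\le\frac{Qn^2}2-\log|\cF_1|+O(n)\le\frac{Qn^2}2-\log|\cF|+O(n).
\]
Taking $\cF$ to be the family of all valid colourings proves the first assertion of the lemma.

In the second assertion the right-hand side is $O(t)$. For each $ij$, choose $a$ with $\lambda_aa_{ij}\ge n_in_j/|\cA|$. Then $\sigma_an_in_j=O(t)$. Use the lists of Claim~\ref{slack} for this $a$ between $V_i$ and $V_j$, and take the common refinement of the partitions. The sum of $w(L(xy))$ over all pairs is at most $\log|\cF_1|+O(t)\le Qn^2/2+O(t)$. Finally, fix the set $E_0$ of edges that violate $L$, together with their colours. This loses a factor $2^{O(t)}$ and gives $\cF'$.\qed

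\section{Stability of asymptotically extremal graphs}\label{graphs}

\subsection{Reduction to multipartite graphs}

The next proof adapts F\"uredi's analysis~\cite{furedi} of degree majorisation. It uses vertex cloning as in~\cite{psy}, and the chain rule in a random order as in~\cite{radha}.

\begin{lemma}\label{reduce}
Let $G$ be a graph of order $n$, let $t\ge n$, and let $\cF$ be a family of at least $2^{Qn^2/2-t}$ valid colourings. Then $V(G)$ has a partition into fewer than $R$ parts such that the members of $\cF$ have at least $2^{Qn^2/2-O(t)}$ distinct restrictions to the edges between parts.
\end{lemma}

\begin{proof}
Let $V:=V(G)$ and let $\chi$ be uniform in $\cF$. Give the vertices independent uniform times in $[0,1]$, and let $S_p$ be the set of vertices of time at most $p$. Order the edges by the time of the later end, breaking ties by the time of the earlier end. Entropies below are computed for fixed times, and $\ex$ averages over the times.

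For an ordered pair $(x,y)$ of adjacent vertices and $0\le a\le b\le1$, let $u_{a,b}(x,y)$ be the expected entropy of $\chi(xy)$, conditioned on the colours of the edges inside $(S_b\cup\{x\})\setminus\{y\}$ and of the edges from $y$ to $S_a\setminus\{x,y\}$. This is non-increasing in $a$ and in $b$. The chain rule gives
\begin{equation}\label{chain}
\ex H(\chi[S_p])=\sum_{(x,y)}\iint_{0<a<b<p}u_{a,b}(x,y)\,da\,db,
\end{equation}
where $\chi[X]$ is the restriction of $\chi$ to $G[X]$. Put $S:=S_{1/2}$ and $u(xy):=u_{1/2,1/2}(x,y)$. Thus $u(xy)$ is the expected entropy of $\chi(xy)$ given all other edges inside $S\cup\{x,y\}$, and it is symmetric. Write $u(X)$ for the total weight of the edges inside $X$, and $d(x)$ for the weighted degree of $x$. Let
\[
J(a,b):=\sum_{(x,y)}\max\{0,u_{a,b}(x,y)-u(xy)\},\qquad J_0:=\iint_{0<a<b<1/2}J.
\]
The function $J$ is non-increasing in each variable and vanishes for $a\ge1/2$. Hence
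\[
J_0\ge\int_0^{1/2}(\tfrac12-a)J(a,\tfrac12)\,da\ge\frac14\int_0^{1/2}J(a,\tfrac12)\,da,\qquad\text{and so}\qquad\iint_{0<a<b<1}J\le3J_0.
\]
It follows that, in the chain rule for $H(\chi)$, the expected contribution of any set of edges is at most its $u$-weight plus $3J_0$.

Let $\Delta:=Qn^2/2-u(V)$. By~\eqref{chain} and~\eqref{upper}, we have $J_0=\ex H(\chi[S])-u(V)/4\le\Delta/4+O(n)$. So
\[
Qn^2/2-t\le H(\chi)\le u(V)+3J_0\le Qn^2/2-\Delta/4+O(n).
\]
Thus $\Delta$ and $J_0$ are at most $O(t)$.

Suppose that $v\in X\subseteq V$ and $v$ has no neighbour in $X$. Add $|S\cap X|$ pairwise non-adjacent copies of $v$ to $G[S\setminus X]$. Given $\chi[S\setminus X]$, colour the edges at the copies independently, each according to the conditional distribution of $\chi[v,S\setminus X]$. This is a random valid colouring of a graph of order $|S|$, with entropy
\[
H(\chi[S\setminus X])+|S\cap X|\,H\big(\chi[v,S\setminus X]\bigm|\chi[S\setminus X]\big).
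\]
Expand both entropies edge by edge, and bound the term of each edge $e$ from below by conditioning on all other edges inside $S\cup e$. Since $S\cap X$ and $S\setminus X$ are independent, the expectation is at least $\frac14u(V\setminus X)+\frac14|X|d(v)$. By~\eqref{upper} it is at most $Qn^2/8+O(n)$. Using $u(V\setminus X)=u(V)-\sum_{x\in X}d(x)+u(X)$, we obtain
\begin{equation}\label{pivot}
u(X)+\sum_{x\in X}(d(v)-d(x))\le\Delta+O(n)\le O(t).
\end{equation}

Now repeatedly choose a remaining vertex $v$ with $d(v)$ largest, and remove the part consisting of $v$ and its remaining non-neighbours. The chosen vertices form a clique, so there are fewer than $R$ parts. By~\eqref{pivot}, each part has $u$-weight $O(t)$. So the edges between parts contribute $H(\chi)-O(t)$ to the chain rule. Their joint entropy is at least this large, which proves the lemma.
\end{proof}

\subsection{Preparation for the proof of Theorem~\ref{main}}

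Suppose that the pairs of vertices of $G$ have been given lists. For positive integers $\nu\le\nu'$, a \emph{$(\nu,\nu')$-system of colour $c$} consists of families $\cK_1,\dots,\cK_p$ of non-empty vertex sets, where $p\ge2$ and all the sets are pairwise disjoint, such that:
\begin{itemize}
\item $|\cK_1|=\nu$ and $|\cK_l|=\nu'$ for $l\ge2$;
\item the sets in $\cK_l$ have a common size $b_l$, and $b_1+\dots+b_p=k_c$;
\item either $\nu=\nu'$ or $b_2=\dots=b_p=1$;
\item any two vertices covered by different families have a rich list containing $c$.
\end{itemize}
A colouring \emph{contains} the system if each of its sets spans a clique of colour $c$.

\begin{lemma}\label{blocks}
There is $K=K(\bk)$ such that the following holds. Let $G,t,\cF$ be as in Lemma~\ref{reduce}. Then there are $\chi\in\cF$, a partition $V(G)=W_1\cup\dots\cup W_r$ into $r\le K$ non-empty classes, and a colour pattern $\phi$ on $[r]$ with no list of size one, such that:
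\begin{enumerate}
\item $\bx:=(|W_1|,\dots,|W_r|)$ satisfies $\bx^\top B\bx\le Kt$.
\item If $\phi(ij)\ne\emptyset$, then at most $Kt$ pairs in $W_i\times W_j$ are non-edges, and for all $c\in\phi(ij)$, $A\subseteq W_i$ and $A'\subseteq W_j$ we have $\big|e_c(A,A')-|A||A'|/|\phi(ij)|\big|\le K\sqrt{t|A||A'|}$.
\item With the lists given by $\phi$, the colouring $\chi$ contains no $(\nu,\nu')$-system with $\nu\nu'\ge Kt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{reduce}, and then apply Lemma~\ref{lists} to the family of restrictions. We obtain $\cF'$, $E_0$, lists $L$ and classes $W_1,\dots,W_r$. Let $P$ be the set of pairs with a rich list, and let $\Omega:=\prod_{e\in P}L(e)$. A member of $\cF'$ is determined by its colours on $(P\cap E(G))\setminus E_0$. Hence
\[
2^{Qn^2/2-O(t)}\le|\cF'|\le|\Omega|\,2^{-|P\setminus E(G)|}\qquad\text{and}\qquad|\Omega|\le2^{Qn^2/2+O(t)}.
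\]
So $P$ contains $O(t)$ non-edges, and we add these to $E_0$. Giving each pair of $P\cap E_0$ a fixed colour from its list maps $\cF'$ injectively into $\Omega$. The image has density at least $2^{-O(t)}$.

Let $K_0$ be a large constant. We claim that a uniformly random $\psi\in\Omega$ has the following two properties with probability $1-e^{-\Omega(K_0t)}$.
\begin{enumerate}[label=(\alph*)]
\item Whenever $c$ lies in a rich list $S$ between $W_i$ and $W_j$, and $A\subseteq W_i$, $A'\subseteq W_j$, the number of pairs of colour $c$ in $A\times A'$ is within $K_0\sqrt{t|A||A'|}$ of $|A||A'|/|S|$.
\item In every $(\nu,\nu')$-system of colour $c$ for $L$ with $\nu\nu'\ge K_0t$, one can choose a set from each family so that all pairs between the chosen sets avoid $E_0$ and have colour $c$.
\end{enumerate}
Property (a) follows from Hoeffding's inequality and a union bound over at most $s4^n$ triples $(c,A,A')$.

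For (b), fix a system. There are $\nu(\nu')^{p-1}$ ways to choose a set from each family. Each choice shares two or more sets with at most $\binom p2(\nu')^{p-2}$ choices. So we can greedily find at least $\nu\nu'/k_1^2$ choices, no two of which share two sets. They use disjoint sets of pairs, and at most $|E_0|$ of them meet $E_0$. The others succeed independently, each with probability at least $s^{-k_1^2}$. Thus (b) fails for this system with probability $e^{-\Omega(\nu\nu')}$. For given $\nu,\nu'$ there are $e^{O(\nu\log n+n)}$ systems, because each family has $\nu$ members or consists of singletons. Since $\nu'\ge\sqrt{K_0n}$ and $\nu\nu'\ge K_0t\ge K_0n$, a union bound proves the claim.

So, for large $K_0$, the image of some member of $\cF'$ satisfies (a) and (b). Let $\chi\in\cF$ extend this member. As $\chi$ is valid, (b) shows that it contains no $(\nu,\nu')$-system for $L$ with $\nu\nu'\ge K_0t$.

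Let $\phi(ij)$ be the list between $W_i$ and $W_j$ if it is rich and $x_ix_j\ge K_0t$, and let $\phi(ij):=\emptyset$ otherwise. A copy of $K_{k_c}$ in $\phi^{-1}(c)$ would give a forbidden system of singletons, with $\nu,\nu'$ the sizes of its two smallest classes. So $\phi$ is a colour pattern, and (iii) holds for any $K\ge K_0$. Also $\sum_{i<j}x_ix_jw(\phi(ij))\ge\log|\Omega|-O(t)\ge Qn^2/2-O(t)$, which gives (i) for large $K$. Finally, $E_0$ affects the count in (a) by at most $\min\{|E_0|,|A||A'|\}\le\sqrt{|E_0||A||A'|}$, which gives (ii).
\end{proof}

\subsection{The proof of Theorem~\ref{main}}

Let $C$ be large, and let $\cF$ be the family of valid colourings for which the conclusion fails. Suppose that $|\cF|>2^{-\eps n^2}F(G;\bk)$. Then $|\cF|\ge2^{Qn^2/2-t}$ with $t:=(Q+2)\eps n^2\ge n$. Apply Lemma~\ref{blocks}. We show that the resulting $\chi\in\cF$ satisfies the conclusion, which is a contradiction.

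Let $\nu:=\lceil\sqrt{Kt}\rceil=O(\sqrt\eps\,n)$, and let $\by\le\bx$ be the null vector from Lemma~\ref{error}. There are only boundedly many possible patterns, so $\|\bx-\by\|_1=O(\nu)$. If $\by=\bm0$, then $n=O(\nu)$, and we may take $X_0:=V(G)$ with any basic optimal solution. Otherwise, restrict $\phi$ to the support of $\by$, which we rename $[r]$, and put $\ba:=\by/\|\by\|_1$. This is a reduced optimal solution, and $|W_i|\ge\nu$ for all $i\in[r]$.

The \emph{shape} of a monochromatic clique consists of its colour and the number of its vertices in each class. There are $O(1)$ shapes. For each shape, take a maximal family of vertex-disjoint cliques of that shape. If the family has fewer than $\nu$ members, put all their vertices into $X_0$. Put into $X_0$ also the classes outside the support of $\by$, and let $X_i:=W_i\setminus X_0$ for $i\in[r]$. Then (i) holds. Moreover, for every monochromatic clique in $G-X_0$, there are $\nu$ disjoint cliques of the same shape in $G$.

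\begin{claim}\label{isfree}
The colour of every edge $xy$ with $x\in X_i$ and $y\in X_j$, where $i,j\in[r]$, is free at $ij$.
\end{claim}

\bcpf
Otherwise, take $\nu$ disjoint edges of the same shape as $xy$, and $\nu$ singletons from each class of a blocking clique. These form a $(\nu,\nu)$-system, contrary to Lemma~\ref{blocks}(iii).
\ecpf

Now (ii) and (iii) follow from Lemma~\ref{free}(i) and Lemma~\ref{blocks}(ii). Suppose that a recolouring as in (iv) creates a copy of $K_{k_c}$ in colour $c$. Split its vertices according to the equivalence classes of Lemma~\ref{char}. Each piece is a clique of colour $c$ under $\chi$, and there are at least two pieces because $\chi$ is valid. The lists between different pieces are rich and contain $c$. Taking $\nu$ disjoint cliques of the shape of each piece gives a $(\nu,\nu)$-system. This contradiction proves (iv).\qed

\subsection{The proofs of Theorems~\ref{rigid} and~\ref{linear}}

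\begin{proof}[Proof of Theorem~\ref{rigid}]
The extension property implies rigidity by Lemma~\ref{rigidlem}(i).

Let $\bk$ be rigid. In the partition constructed above, merge the sets $X_i$ whose indices are equivalent. By Lemmas~\ref{char} and~\ref{rigidlem}(iii), we obtain a basic optimal solution for which (i), (ii) and (iv) still hold, with a larger constant. By Claim~\ref{isfree}, the colour of any edge inside a merged set $X_i$ is free at $ii$. If there is such an edge, then Lemma~\ref{free}(ii) applies. It gives (iii), and together with (iv) it gives $\sum_i\omega(G[X_i])\le k_1-1$. This proves the second paragraph of the theorem.

To deduce basic stability, we must remove very small parts. Given $\delta$, choose
\[
1/n_0\le\eps\ll\mu_0\ll\mu_1\ll\dots\ll\mu_R\ll\delta,
\]
and let $\ba^0:=\ba$. If $\ba^j$ has a positive entry less than $\mu_{j+1}$, apply Lemma~\ref{error} to $\ba^j$ with $\nu=\mu_{j+1}$, and normalise the result to get $\ba^{j+1}$. The support shrinks at each step, so the process stops at some $j<R$. On its support, $\ba^j$ gives a basic optimal solution with all weights at least $\mu_{j+1}$, and $\|\ba^j-\ba\|_1=O(\mu_j)$. By moving $O(\mu_jn)$ vertices, we obtain a partition into sets $Y_i$ that satisfies (S1) for $\ba^j$. Each $|Y_i\triangle X_i|/|Y_i|$ is $O(\mu_j/\mu_{j+1})$, which is as small as we like in terms of $\delta$. So (S2) follows from Theorem~\ref{main}(ii). If the hypothesis of (S3) holds, then some $G[X_i]$ has an edge, and each $\ell_i$ as in (S3) is at most $\omega(G[X_i])$. So (S3) follows from the previous paragraph and Lemma~\ref{free}(ii).

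Conversely, suppose that $(r,\phi,\ba)$ and $(r,\phi',\ba)$ witness that $\bk$ is not rigid. Take $j$ and a colour $c\in\phi(1j)\setminus\phi'(1j)$. Let $G$ be complete $r$-partite with parts $V_i$ of size $\alpha_in\pm1$, and split $V_1$ into halves $V_1'$ and $V_1''$. Colour the edges at $V_1''$ from the lists of $\phi'$, and all other edges from the lists of $\phi$. This gives $2^{Qn^2/2-O(n)}$ valid colourings. In almost all of them, every colour has asymptotically its expected density between any two of $V_1',V_1'',V_2,\dots,V_r$.

If $\bk$ were basically stable, then by~\eqref{upper} one of these last colourings would satisfy (S1)--(S3), for any given $\delta>0$ and large $n$. By (S2), at most $s\delta n^2$ non-edges join different sets $Y_l$. So each $V_i$ lies in a single $Y_l$, up to $O(\delta n)$ vertices. At most $\delta n^2$ edges inside the sets $Y_l$ have a colour other than $1$, so different $V_i$ correspond to different $Y_l$. Now (S2) implies that $d_c(V_1',V_j)$ and $d_c(V_1'',V_j)$ differ by $O(\delta)$, whether or not $c$ lies in the relevant list. But the first is at least $1/s-o(1)$ and the second is zero, a contradiction for small $\delta$.
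\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Clearly (c) implies (b). Suppose that (a) fails, with $|\phi(ij)|=1$. Take parts of sizes $\alpha_ln\pm1$ and join them completely along the rich lists. Also join half of part $i$ completely to half of part $j$. This graph has at least $2^{Qn^2/2-O(n)}$ valid colourings, and $\Omega(n^3)$ of its triples span exactly one edge. A complete multipartite graph has no such triple, and changing one adjacency affects fewer than $n$ triples. So (b) fails.

Now assume (a). Then in a reduced optimal solution no colour is free at a pair with an empty list, including the pairs $ii$: we could add that colour as in the proof of Lemma~\ref{free}(i). Apply Lemma~\ref{blocks} to the family of all valid colourings of an $\eps$-extremal graph $G$, with $t:=(Q+2)\eps n^2$. Choose constants $1/K'\ll\gamma\ll1/K$, and put
\[
\mu_j:=K'\big(t/x_j+\sqrt t\big),\qquad N_j:=\{i:x_i\ge\mu_j\}.
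\]

\begin{claim}\label{move}
Suppose that $\phi(ij)=\emptyset$ and $\mu_j\le\mu\le x_i$. Then there is a null vector whose support contains $j$ and every $l$ with $x_l\ge\mu$, and contains no $l\ne j$ with $x_l<\gamma\mu$.
\end{claim}

\bcpf
Let $\bx':=\bx+\frac\mu2(\be_j-\be_i)$. Use~\eqref{gradient} at $i$, and at $j$ with $\lambda=\min\{x_j,\sqrt t\}$. With an implicit constant independent of $K'$ and $\gamma$, we get
\[
(\bx')^\top B\bx'=\bx^\top B\bx+\mu\big((B\bx)_j-(B\bx)_i\big)=O\big(t+\mu(t/x_j+\sqrt t)\big)\le(\gamma\mu)^2.
\]
Apply Lemma~\ref{error} to $\bx'$ with $\nu=\gamma\mu$. Every entry of $\bx'$ of size at least $\mu/2$ stays positive, and every entry less than $\gamma\mu$ becomes zero.
\ecpf

We first show that if $\phi(ij)=\emptyset$, then only $O(t)$ edges join $W_i$ to $W_j$. Say $x_i\ge x_j$. If $i\notin N_j$, then $x_ix_j=O(t)$. Otherwise, Claim~\ref{move} with $\mu=x_i$ shows that every colour is blocked at $ij$ by classes of size at least $\nu':=\lceil\gamma x_i\rceil\ge\sqrt{Kt}$. By Lemma~\ref{blocks}(iii), every monochromatic matching between $W_i$ and $W_j$ has fewer than $Kt/\nu'$ edges. So each colour has at most $2x_iKt/\nu'=O(t)$ edges there. Together with Lemma~\ref{blocks}(ii), this shows that $G$ differs in $O(t)$ pairs from the graph $G'$ which joins $W_i$ completely to $W_j$ exactly when $\phi(ij)\ne\emptyset$.

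Call $i$ \emph{big} if $x_i\ge K'\sqrt t$, and \emph{small} otherwise. By Lemma~\ref{error}, the big indices lie in the support of one null vector. So Lemma~\ref{char} divides them into equivalence classes, and we merge the sets $W_i$ accordingly into parts. Let $j$ be small. If $\phi(ij)=\emptyset$ for some $i\in N_j$, add $W_j$ to the part containing $W_i$. In this case `$\phi=\emptyset$' is an equivalence relation on $N_j\cup\{j\}$, by Claim~\ref{move} with $\mu=\mu_j$. Put all remaining sets $W_j$ into one further part. The complete multipartite graph with these parts can differ from $G'$ between $W_i$ and $W_j$ only if one index, say $j$, is small and $i\notin N_j$. Then $x_ix_j<K'(t+x_j\sqrt t)=O(t)$. This proves (c).

Finally, suppose that $\bk$ is rigid and (a) fails. Emptying the lists of size one gives a reduced optimal solution in which some colour is free at a pair of equivalent vertices. By Lemma~\ref{rigidlem}(iii), this colour is free at some $ii$ in a basic optimal solution. By Lemma~\ref{free}(ii), $k_1>k_2$ and the strong extension property fails. Since that property implies rigidity, the last sentence of the theorem follows.
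\end{proof}

\subsection{Sharpness}\label{sharp}

If $(r,\phi,\ba)$ is a reduced optimal solution, then $B\ba=\bm0$. Hence
\begin{equation}\label{quad}
\bx^\top B\bx=O(\|\bx-n\ba\|_1^2).
\end{equation}
With $\bx=(|X_1|,\dots,|X_r|)$, parts (i), (ii) and (iv) of Theorem~\ref{main} therefore give $\log F(G-X_0;\bk)\ge Q(n-|X_0|)^2/2-O(\eps n^2)$. By~\eqref{upper}, this is the converse stated in the introduction.

Now choose a basic optimal solution with $\alpha_1$ as large as possible; it exists by compactness. Let $G_0$ be the complete multipartite graph with parts of sizes $\alpha_in\pm1$. Let $b>0$ be a small constant, let $\eps$ be small and let $n$ be large.
\begin{itemize}
\item For $\eps\ge1/n$, move $\lfloor b\sqrt\eps\,n\rfloor$ vertices from the second part of $G_0$ to the first. The result is $\eps$-extremal by~\eqref{quad}. In any partition as in Theorem~\ref{main}, part (ii) forces all but $O(\eps n)$ vertices of the first part to lie in $X_0$ or in the sets $X_i$ of one equivalence class. That class has weight at most $\alpha_1$. So the left-hand side of (i) is $\Omega(\sqrt\eps\,n)$.
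\item By~\eqref{quad}, $G_0$ is $\eps$-extremal for every $\eps>0$. In Theorem~\ref{main}, some pair with a rich list has $|X_i|,|X_j|=\Omega(n)$. Let $A$ be one vertex of $X_i$, and let $A'$ be the larger of its colour-$c$ neighbourhood in $X_j$ and the complement of this set in $X_j$. Then (ii) forces $\eps=\Omega(1/n)$.
\item For $\eps\ge1/n$, delete $\lfloor b\eps n^2\rfloor$ edges between two parts of $G_0$, with $O(\eps n)$ of them at each vertex. The result is $\eps$-extremal and has $\Omega(\eps n^3)$ triples spanning exactly one edge. So the order $\eps n^2$ in Theorem~\ref{linear}(c) is best possible.
\end{itemize}

\section{Applications}\label{apps}

We prove Theorem~\ref{classes} by checking the hypothesis of Lemma~\ref{rigidlem}(ii). Let $(r,\phi,\ba)$ be a basic optimal solution. We view $\ba$ as a probability measure on $[r]$. Put $m(xy):=|\phi(xy)|$ and $g(m):=\ln(1+1/m)$. For a colour $c$, let $\Gamma_c$ be the complement of $\phi^{-1}(c)$, and let
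\[
N_c(x):=\{y:c\notin\phi(xy)\}\ni x,\qquad h_c(x):=\alpha(N_c(x)).
\]
Set $u_c(xx):=0$. For $x\ne y$, set $u_c(xy):=g(m(xy))$ if $c\notin\phi(xy)$, and $u_c(xy):=g(m(xy)-1)$ otherwise. This is the amount, in natural logarithms, that colour $c$ is worth on the pair $xy$. Write $u_c(x,A):=\sum_{y\in A}\alpha_yu_c(xy)$. By optimality, $\Gamma_c$ minimises the \emph{cost} $\sum_{xy\in E(\Gamma_c)}\alpha_x\alpha_yu_c(xy)$ among graphs with independence number at most $q_c:=k_c-1$. This remains true if vertices may be split into copies.

Suppose that $\Gamma_c$ is not a disjoint union of cliques. Among the vertices in components that are not cliques, choose $v$ with $h_c(v)$ smallest, and let $A:=N_c(v)$. For $x\in A$ we have
\begin{equation}\label{major}
p(x):=\alpha(A\setminus N_c(x))\le\alpha(N_c(x)\setminus A).
\end{equation}
The right-hand side is positive for some $x\in A$, as otherwise $A$ would be a clique component. Making $A$ a clique component does not increase the independence number, because $v$ can be added to any independent set outside $A$. Hence
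\begin{equation}\label{cost}
0<\sum_{x\in A}\alpha_xu_c(x,N_c(x)\setminus A)\le\frac12\sum_{x\in A}\alpha_xu_c(x,A\setminus N_c(x)).
\end{equation}

\subsection{At most three colours}

If $s\le3$, then $\ln(3/2)\le u_c(xy)\le\ln2$ for all $x\ne y$. Since $\ln(3/2)>\frac12\ln2$, inequalities~\eqref{major} and~\eqref{cost} contradict each other. This proves the first part of Theorem~\ref{classes}.

\subsection{Many colours or large cliques}

Suppose that the second part fails for some $D$. Then there is an infinite sequence of distinct $\bk$ with $s\ge4$ and $k_1\le Dk_s$, each with a basic optimal solution in which some $\Gamma_c$ is not a union of cliques. Define $q\ge2$ by $s/q=\sum_c1/q_c$, so that $q_c=\Theta(q)$. Passing to a subsequence, either $s$ is constant and $q\to\infty$, or $s\to\infty$. Asymptotic notation now refers to this sequence, and is uniform over colours, vertices and sets.

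\begin{lemma}\label{estimates}
There is $u_0>0$, and for each colour $c$ there is $h>0$, both depending on the solution, such that $u_c(xy)\ge u_0/2$ for all $x\ne y$, $h_c(x)=(1+o(1))h$ for all $x$, and
\[
\alpha(Y)-o(h)\le\frac{u_c(x,Y)}{u_0}\le1.41\,\alpha(Y)+o(h)\qquad\text{for all $x$ and all $Y$ with }\alpha(Y)\le3h.
\]
\end{lemma}

\begin{proof}
We start with three general facts. First, add a new vertex which copies $y$ in colour $c$ and copies $x$ in all other colours. This gives a colour pattern, so~\eqref{gradient} yields
\begin{equation}\label{copy}
u_c(x,N_c(x))\le u_c(x,N_c(y))\qquad\text{for all }x,y,c.
\end{equation}
Second, the weighted Caro--Wei bound gives
\begin{equation}\label{CW}
\ex_x\frac1{h_c(x)}\le q_c,\qquad\text{and hence}\qquad\ex_xh_c(x)\ge\frac1{q_c}.
\end{equation}
(Give each $x$ an exponential clock of rate $\alpha_x$. The vertices $x$ that ring first in $N_c(x)$ are independent in $\Gamma_c$.)

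Third, consider the pattern on $\prod_c[q_c]$ in which the list of a pair is the set of coordinates where its ends differ. It shows that $Q\ln2\ge\ex\ln\max\{1,X\}$, where $X$ is a sum of independent Bernoulli variables with means $1-1/q_c$. Let $M:=\ex X=s-s/q\ge s/2$. Suppose that $\ell$ is an affine function of slope $u_0>0$ such that $\psi(m):=\ell(m)-\ln\max\{1,m\}$ is non-negative on $\{0,\dots,s\}$. Put $\Psi(x):=\ex_y\psi(m(xy))$ and $\Delta:=\ell(M)-Q\ln2$. We have $\ex_ym(xy)=s-\sum_ch_c(x)$ and $B\ba=\bm0$. So, using~\eqref{CW},
\begin{equation}\label{identity}
\Psi(x)+u_0\sum_c\Big(h_c(x)-\frac1{q_c}\Big)=\Delta\quad\text{for all }x,\qquad0\le\ex_x\Psi(x)\le\Delta\le\ex\psi(X).
\end{equation}

\medskip\noindent\underline{\textit{The case of constant $s$.}}
Let $\ell$ agree with $\ln$ at $s-1$ and $s$. Then $u_0=g(s-1)\le u_c(xy)$ for $x\ne y$. We have $\psi(m)>0$ for $m\le s-2$; for $m=0$ this uses $s\ge4$. Also $\Delta=O(q^{-2})$. By~\eqref{identity}, $h_c(x)=O(1/q)$ and $\sum_x\alpha_x^2=O(q^{-2})$. Since $u_c(xz)=u_0$ when $m(xz)=s$, we get $\ex_xu_c(xz)\le u_0+O(1/q)$ for every $z$. Averaging~\eqref{copy} over $x$ gives
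\[
u_0\big(1/q_c-O(q^{-2})\big)\le h_c(y)\big(u_0+O(1/q)\big).
\]
So $h_c(y)\ge1/q_c-O(q^{-2})$ for all $y$ and $c$. Now~\eqref{identity} gives $h_c(x)=1/q_c+O(q^{-2})$ and $\Psi(x)=O(q^{-2})$ for every $x$. Thus $m(xy)\ge s-1$ for all $y$ outside a set of weight $O(q^{-2})$. For these $y$ we have $u_0\le u_c(xy)\le g(s-2)\le1.41u_0$. So we can take $h:=1/q_c$.

\medskip\noindent\underline{\textit{The case $s\to\infty$.}}
Let $\ell$ be the tangent to $\ln$ at $M$, so $u_0=1/M$. For $x\ne y$ we have $u_c(xy)>1/s\ge u_0/2$. Also
\[
\psi(m)=O\big(s^{-2}(m-M)^2+s^{-4}(m-M)^4\ln s\big).
\]
The second and fourth central moments of $X$ are at most $s/q$ and $3(s/q)^2+s/q$. Hence $\Delta=O(1/(qs))$. Define
\[
V(x):=\alpha_x+\sum_{z\ne x}\alpha_z\frac{(m-M)^2}{mM},\qquad\text{where }m=m(xz).
\]
For each fixed small $\eta>0$ and $z\ne x$, we have $|Mu_c(xz)-1|\le2\eta+4\eta^{-2}(m-M)^2/(mM)$ when $s$ is large. Therefore
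\begin{equation}\label{smooth}
V(x)=o(1/q)\quad\Longrightarrow\quad Mu_c(x,Y)=\alpha(Y)+o(\alpha(Y)+1/q)\ \text{ for all $c$ and }Y.
\end{equation}
Considering $m\ge M/2$ and $m<M/2$ separately shows that $V(x)=O(s/\ln s)\,\Psi(x)$.

Let $\zeta:=(\ln s)^{-1/2}$. By~\eqref{CW}, the vertices with $h_c(x)\ge(1-\zeta)/q_c$ have total weight at least $\zeta$. One of them has $\Psi(x)\le\Delta/\zeta$, and so $V(x)=o(1/q)$. Using this vertex in~\eqref{copy} and~\eqref{smooth} gives $h_c(y)\ge(1-o(1))/q_c$ for all $y$ and $c$. By~\eqref{identity}, every $x$ now satisfies
\begin{equation}\label{degsum}
\alpha_x\le\Psi(x)=o(1/q)\qquad\text{and}\qquad(1-o(1))\frac sq\le\sum_ch_c(x)\le\frac{s+O(1)}q.
\end{equation}

Fix $x$. Average~\eqref{copy} over $y$ and sum over $c$. Using~\eqref{degsum} at each $z$, we obtain
\[
\sum_{z\ne x}\alpha_z(s-m)g(m)\le\sum_{z\ne x}\alpha_z\sum_cu_c(xz)h_c(z)\le\frac{s+O(1)}q\sum_{z\ne x}\alpha_zg(m-1).
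\]
Also $\sum_{z\ne x}\alpha_z(M-m)=o(s/q)$ by~\eqref{degsum}. Put
\[
\Theta(m):=(M-m)(g(m)-g(M))\ge\frac{(m-M)^2}{2mM}.
\]
Rearranging gives
\[
\sum_{z\ne x}\alpha_z\Theta(m)\le\sum_{z\ne x}\alpha_z\Big(\frac sq\big(g(m-1)-g(m)\big)+O\Big(\frac1{qm}\Big)\Big)+o(1/q).
\]
If $m\ge s^{2/3}$, then the bracket on the right is $o(1/q)$. If $2\le m<s^{2/3}$, then it is at most $\frac34\Theta(m)$, because $\Theta(m)=(1-o(1))Mg(m)$, $s/q\le M$ and $g(m-1)\le1.71g(m)$. Hence $V(x)=o(1/q)$ for every $x$. Now~\eqref{copy} and~\eqref{smooth} give $h_c(x)\le(1+o(1))h_c(y)$ for all $x,y$. So we can take $h:=\min_xh_c(x)=\Omega(1/q)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{classes}]
Fix a colour $c$ for which $\Gamma_c$ is not a union of cliques, and omit it from the notation. Let $x,y$ be distinct and non-adjacent in $\Gamma$, and let $Y:=N(x)\cup N(y)$. The graph $\Gamma-Y$ has independence number at most $q_c-2$. So we may split each vertex of $Y$ into two halves, and make the two copies of $Y$ clique components. Comparing costs,
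\[
\frac12\sum_{z\in Y}\alpha_zu(z,N(z))\le\frac14\sum_{z\in Y}\alpha_zu(z,Y).
\]
By Lemma~\ref{estimates}, $1.41\,\alpha(Y)\ge(2-o(1))h$. So eventually $\alpha(N(x)\cap N(y))\le0.59h$.

Return to the set $A$ in~\eqref{major}. Any two non-adjacent $x,y\in A$ satisfy $p(x)+p(y)\ge\alpha(A)-0.59h\ge0.4h$. So $Z:=\{x\in A:p(x)\ge0.2h\}$ meets every non-edge of $\Gamma[A]$. Put
\[
P_1:=\sum_{x\in Z}\alpha_xp(x),\qquad P_2:=\sum_{x\in A\setminus Z}\alpha_xp(x)\le P_1.
\]
By~\eqref{major} and Lemma~\ref{estimates}, the middle term of~\eqref{cost} is at least $u_0\big((1-o(1))P_1+P_2/2\big)$. The right-hand term equals
\[
\frac12\sum_{x\in Z}\alpha_x\Big(u\big(x,A\setminus N(x)\big)+u\big(x,A\setminus(Z\cup N(x))\big)\Big)\le u_0\big(0.705(P_1+P_2)+o(P_1)\big).
\]
Hence $(0.295-o(1))P_1\le0.205P_2\le0.205P_1$, and so $P_1=P_2=0$. Then the right-hand term of~\eqref{cost} is zero, a contradiction.
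\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} describes the almost extremal graphs and their typical colourings for every $\bk$. By Theorem~\ref{rigid}, the one question left about the original formulation in~\cite{PS} is whether every $\bk$ is rigid, and we have not resolved it. By Lemma~\ref{rigidlem}(ii), a counterexample would need a basic optimal solution with a colour class that is not complete multipartite. Section~\ref{apps} excludes this for all but finitely many sequences $(k;s)$, and it would be interesting to exclude it for the rest.

We have not estimated the constant $C$ in Theorem~\ref{main}. Our proof makes it very large, through the regularity lemma and through the gaps between the values of colour patterns.

\end{document}
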